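\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ree}{\operatorname{Re}}
\title{Convergence to fronts for periodic KPP equations\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider Fisher--KPP equations in hyperbolic space with periodic reactions and compactly supported data. Hu determined the logarithmic delay of the level sets up to a bounded error, and for reactions periodic in a Busemann coordinate only away from one ideal point. We remove both limitations. For the Busemann and radial reactions, every persistent solution converges uniformly to critical fronts, with a limiting phase that is a continuous function of the direction. The phase is given by a first moment of the solution against the Martin kernel. Near the exceptional ideal point the limit is a curved pulsating front, which we construct. No symmetry of the datum and no concavity of the reaction is assumed. For a population confined near a geodesic of the hyperbolic plane, with decreasing per capita growth rate, we prove convergence to a travelling wave with a constant phase in each of the two directions.
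\end{abstract}

\section{Introduction}

We consider KPP reactions on hyperbolic space that are periodic in one geometric coordinate. When a compactly supported population persists, Hu \cite{Hu} located its level sets up to a bounded error. Does this error converge, and which profile does the solution approach? For the Busemann and radial reactions we answer both questions in every direction and in the whole persistence regime. We also answer them for a population confined near a geodesic.

Let $\Hh^d$, $d\ge2$, have curvature $-1$, and put $\beta=d-1$. Fix a point $o$, an ideal point $\xi\in\partial\Hh^d$ and a complete geodesic $\G$. For $\eta\in\partial\Hh^d$, let $b_\eta$ be the Busemann function that vanishes at $o$ and decreases towards $\eta$. Write $b=b_\xi$, $r=\dist(o,\cdot)$ and $s=\dist(\cdot,\G)$. For $x\ne o$, the ray from $o$ through $x$ ends at $\omega(x)\in\partial\Hh^d$. With $D>0$, the equation is
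\begin{equation}\label{eq:KPP}
u_t=D\Delta u+f(x,u)\quad\text{on }\Hh^d\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Throughout, $u_0$ is measurable, nonzero and compactly supported, with $0\le u_0\le1$. The reaction is one of
\[
f_b=F(b(x),u),\qquad f_o=F(r(x),u),\qquad f_\G=F(s(x),u).
\]
As in \cite{Hu}, $F\in C^2(\R\times[0,1])$ is $L$-periodic in its first variable and
\begin{equation}\label{eq:F}
\begin{gathered}
F(z,0)=F(z,1)=0,\qquad a(z):=F_u(z,0)>0,\qquad F_u(z,1)<0,\\
0<F(z,v)\le a(z)v\quad\text{for }0<v<1.
\end{gathered}
\end{equation}
For $f_o$ and $f_\G$ we also keep the condition $F_z(0,\cdot)=0$ of \cite{Hu}.

On the line, Bramson \cite{Bramson} found the logarithmic delay and proved convergence to a single wave. PDE proofs were given in \cite{HNRR13,NRR}. Roquejoffre, Rossi and Roussier-Michon \cite{RRR} obtained a direction-dependent limiting phase for the homogeneous equation in $\R^d$. In one-dimensional periodic media, Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR16} proved convergence to the critical pulsating front up to a bounded time-dependent shift. Lubetzky, Thornett and Zeitouni \cite{LTZ} identified the limit law of the maximum of periodic branching Brownian motion.

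In hyperbolic space, Matano, Punzo and Tesei \cite{MPT} found the threshold and the speed for homogeneous reactions. Gonz\'alez, Gonz\'alvez and Quir\'os \cite[Theorem~1.3]{GGQ} proved convergence to a wave when the reaction is homogeneous, $f'\le f'(0)$, and the datum depends on a single coordinate. For periodic reactions and general compactly supported data, the closest results are \cite[Theorems~1.9(i), 1.10(i) and 1.12(iv)]{Hu}. They give level positions with an $O(1)$ error. For $f_b$ they hold in fixed transverse windows and in sectors that avoid $\xi$.

Our proof differentiates the Green function in the spectral parameter. This produces a coordinate in which the linearised equation is a one-dimensional heat equation up to third-order errors. Testing the solution against an odd Gaussian in this coordinate identifies its leading tail, and the tail determines the limiting front. Several ingredients have predecessors. The first moment that we use is the deterministic counterpart of the derivative martingale \cite{LS,SBM}; moments of this kind also determine KPP phases in \cite{BBD,Wang}. The self-similar barriers follow \cite{HNRR13,NRR}, correctors for periodic media appear in \cite{HNRR16,Hu}, and the sliding argument follows \cite{BH,HNRR16}. The use of tangential regularity at infinity is modelled on the analysis of asymptotically hyperbolic spaces \cite{MM}.

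\subsection{The linearised equation}

Let $k(\zeta)$ be the principal $L$-periodic eigenvalue of
\[
\phi\mapsto D\phi''+D(\beta-2\zeta)\phi'+(D\zeta^2-D\beta\zeta+a)\phi,
\]
with eigenfunction $\phi_\zeta$ normalised by $\phi_\zeta(0)=1$. Then $E_\zeta(z)=e^{-\zeta z}\phi_\zeta(z)$ solves $DE''+D\beta E'+aE=k(\zeta)E$. By \cite[Lemma~2.10]{Hu}, $k$ and $\phi_\zeta$ are analytic, $k''>0$, $k(\zeta)=k(\beta-\zeta)$, and $k(\zeta)/\zeta$ has a unique minimiser $\lambda$ on $(0,\infty)$. Put $\mu=k(\beta/2)$. For $f_b$ and $f_o$, the solution persists exactly when $\mu>0$ \cite[Theorem~1.1]{Hu}. In that case set
\begin{equation}\label{eq:par}
p=k(\lambda),\qquad c=\frac p\lambda=k'(\lambda),\qquad \kappa=\frac3{2p},\qquad m(t)=ct-\frac3{2\lambda}\log t .
\end{equation}
Since $c>0$, we have $\lambda>\beta/2$ and $p>\mu$. Let $P(\cdot,\eta)$ be the Martin kernel of $D\Delta+a(b)-p$ with pole $\eta$, normalised at $o$. We show in Section~\ref{sec:green} that $P(\cdot,\eta)\asymp e^{-\lambda b_\eta}$.

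\subsection{Fronts and level positions}

Let $Z(x,t)=e^{pt}Z(x,0)$ be positive and continuous. A \emph{front with tail $Z$} is an entire solution $U:\Hh^d\times\R\to(0,1)$ such that, uniformly in $(x,t)$,
\begin{equation}\label{eq:front}
\frac{U}{Z\log(1/Z)}\to1\quad\text{as }Z\to0,\qquad U\to1\quad\text{as }Z\to\infty .
\end{equation}

\begin{theorem}\label{thm:fronts}
Assume \eqref{eq:F} and $\mu>0$, and take $f=f_b$. For every $\eta\in\partial\Hh^d$ there is exactly one front $W_\eta$ with tail $e^{pt}P(x,\eta)$, and $\partial_tW_\eta>0$.
\begin{enumerate}[label=(\roman*)]
\item \emph{The horospherical front.} We have $W_\xi(x,t)=W(b(x),t)$, where $W(z+L,t+L/c)=W(z,t)$. Thus $W$ is a pulsating front of the minimal speed $c$.
\item \emph{Curved fronts.} If $\eta\ne\xi$ and $I$ is the translation by $L$ along the geodesic from $\eta$ to $\xi$, then $W_\eta(Ix,t+L/c)=W_\eta(x,t)$.
\end{enumerate}
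\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:F} and $\mu>0$. Let $u$ solve \eqref{eq:KPP} with $f=f_b$ or $f=f_o$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Balls.} For every $0<\theta<1$ there is $C$ such that, for all large $t$,
\[
B(o,m(t)-C)\subset\{x\in\Hh^d:u(x,t)\ge\theta\}\subset B(o,m(t)+C).
\]
\item \emph{The radial reaction.} If $f=f_o$, there is $\tau\in C(\partial\Hh^d)$ such that
\[
\lim_{t\to\infty}\ \sup_{x\ne o}\bigl|u(x,t)-W\bigl(r(x),\,t-\kappa\log t+\tau(\omega(x))\bigr)\bigr|=0 .
\]
\item \emph{The Busemann reaction.} If $f=f_b$, then for every $\eta\in\partial\Hh^d$ there is $\tau_\eta\in C(\partial\Hh^d\setminus\{\eta\})$ such that, for every compact $K\subset\partial\Hh^d\setminus\{\eta\}$,
\[
\lim_{t\to\infty}\ \sup_{\omega(x)\in K}\bigl|u(x,t)-W_\eta\bigl(x,\,t-\kappa\log t+\tau_\eta(\omega(x))\bigr)\bigr|=0 .
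\]
\end{enumerate}
\end{theorem}

In (iii), the choice $\eta=\xi$ gives convergence to the horospherical front in the sectors of \cite{Hu}. Any $\eta\neq\xi$ covers the remaining directions. The phases are given by formula \eqref{eq:phase}.

\begin{remark}
If $F$ does not depend on $z$, part (ii) extends the convergence theorem of \cite{GGQ} to all compactly supported data and drops the condition $f'\le f'(0)$. Up to an additive constant, the phase is then
\[
\tau(\omega)=\frac1p\log\lim_{t\to\infty}\int_{\Hh^d}u(x,t)\Bigl(-\frac{b_\omega(x)}c-t\Bigr)e^{-\lambda b_\omega(x)-pt}\dd V(x).
\]
The dependence on the direction cannot be removed: a datum that is radial about $x_0$ has $\tau(\omega)=\mathrm{const}-b_\omega(x_0)/c$.
\end{remark}

\subsection{Convergence along a geodesic}

Let $d=2$ and $f=f_\G$, and let $\ell(x)$ be the arclength coordinate of the point of $\G$ nearest to $x$. Let $\Lambda(\zeta)$ be the top of the spectrum of
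\begin{equation}\label{eq:J}
D\partial_{ss}+a(s)-\tfrac D4+D\bigl(\zeta^2-\tfrac14\bigr)\sech^2s
\end{equation}
on $L^2(0,\infty)$ with the Neumann condition. In the regime $\mu\le0<\Lambda(0)$, the smallest positive stationary solution $U_*(s)$ tends to zero as $s\to\infty$ \cite[Theorem~1.3]{Hu}. Let $c_\parallel$ be the minimum of $\Lambda(\zeta)/\zeta$ on $(0,\infty)$, attained at $\lambda_\parallel$. Put $m_\parallel(t)=c_\parallel t-\frac3{2\lambda_\parallel}\log t$. As in the profile convergence result \cite[Theorem~1.12(v)]{Hu}, we assume that
\begin{equation}\label{eq:quot}
v\mapsto F(z,v)/v\ \text{ is strictly decreasing on }(0,1].
\end{equation}

\begin{theorem}\label{thm:axis}
Assume \eqref{eq:F} and \eqref{eq:quot}, with $d=2$, $f=f_\G$ and $\mu\le0<\Lambda(0)$.
\begin{enumerate}[label=(\roman*)]
\item \emph{The wave.} There is exactly one travelling wave $\Phi(s,\ell-c_\parallel t)$ with $0<\Phi\le U_*$, $\Phi(s,-\infty)=U_*(s)$ and $\Phi(0,y)\sim ye^{-\lambda_\parallel y}$ as $y\to\infty$. It satisfies $\Phi_y<0$.
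\item \emph{Convergence.} For every solution $u$ of \eqref{eq:KPP} there are $y_+,y_-\in\R$ such that
\[
\lim_{t\to\infty}\ \sup_{\pm\ell(x)\ge0}\bigl|u(x,t)-\Phi\bigl(s(x),\pm\ell(x)-m_\parallel(t)-y_\pm\bigr)\bigr|=0 .
\]
\end{enumerate}
\end{theorem}

Thus the level $\theta\in(0,U_*(0))$ lies on $\G$ at $\pm\ell=m_\parallel(t)+y_\pm+y_\theta+o(1)$, where $\Phi(0,y_\theta)=\theta$. We do not obtain rates of convergence, and we do not treat $f_\G$ when $\mu>0$.

Section~\ref{sec:green} estimates the Green function. Section~\ref{sec:tail} identifies the tail of the solution, and Section~\ref{sec:fronts} proves Theorems~\ref{thm:fronts} and~\ref{thm:main}. These sections use from \cite{Hu} only the properties of $k$ listed above. Section~\ref{sec:axis} proves Theorem~\ref{thm:axis} and relies on the bounded-error estimates of \cite{Hu}.

\section{Geometry and Green functions}\label{sec:green}

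Until the end of Section~\ref{sec:fronts}, $\mu>0$ and $f\in\{f_b,f_o\}$. We write $n_\pm=\max\{\pm n,0\}$. Interior estimates and Harnack inequalities are used with constants independent of the base point.

\subsection{The Green function}

Put $p'=(\mu+p)/2$. For $f=f_b$ let $\tilde a=a(b)$ and $r_0=0$. For $f=f_o$, choose $r_0$ such that $(D\Delta+a(r))E_{\beta/2}(r)\le p'E_{\beta/2}(r)$ for $r\ge r_0$, and continue $E_{\beta/2}(r)$ into $B(o,r_0)$ as a positive $C^2$ function. Then choose a radial Lipschitz potential $\tilde a\le a(r)$, equal to $a(r)$ for $r\ge r_0+1$, so that this inequality holds everywhere with $\tilde a$. In both cases $\Lc=D\Delta+\tilde a$ has a positive supersolution at level $p'$. Hence
\begin{equation}\label{eq:coercive}
\langle\Lc v,v\rangle\le p'\|v\|_2^2\quad\text{for }v\in H^1(\Hh^d).
\end{equation}
With $R=\tilde au-f(x,u)$, the equation reads
\begin{equation}\label{eq:R}
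u_t=\Lc u-R,\qquad |R|\le Cu,\qquad 0\le R\le Cu^2\ \text{ for }r\ge r_0+1 .
\end{equation}

Let $G_q$ be the symmetric kernel of $(q-\Lc)^{-1}$. Let $\zeta(q)$ be the holomorphic solution of $k(\zeta)=q$ with $\zeta(p)=\lambda$. Then
\begin{equation}\label{eq:sigma}
\zeta'(p)=1/c,\qquad \zeta''(p)=-\sigma^2/c,\qquad\text{where }\sigma^2=k''(\lambda)/c^2 .
\end{equation}
The letter $\mathbb D$ denotes a small complex disc centred at $p$, which we shrink finitely many times.

For $f_b$ we use coordinates $z=b$, $y\in\R^\beta$, with metric $\mathrm dz^2+e^{2z}|\mathrm dy|^2$. For $f_o$ we use polar coordinates $z=r$, $y\in\mathbb S^\beta$, and $|y-y'|$ is the spherical distance. For $x_0=(z_0,y_0)$ and $1\le j\le2$, put
\[
\Cc_j(x_0)=\{z>z_0-j,\ |y-y_0|<je^{-z_0}\}.
\]
In the polar case we require $z_0\ge r_0+4$.

\begin{lemma}\label{lem:cone}
The following hold for $z\ge z_0$, with $C$ independent of $x_0$.
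\begin{enumerate}[label=(\roman*)]
\item If $q\in\mathbb D$ and $\Lc w=qw$ in $\Cc_2(x_0)$, then $|w(z,y_0)|\le Ce^{-(z-z_0)\Ree\zeta(q)}\|w\|_{L^2(\Cc_2(x_0))}$.
\item If $w>0$ and $\Lc w=pw$ in $\Cc_2(x_0)$, then $w(z,y_0)\ge C^{-1}e^{-\lambda(z-z_0)}w(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Normalise the norm to one. Let $X$ run over the fields $e^{-z_0}\partial_{y_i}$, or over $e^{-z_0}$ times the standard rotation fields. These Killing fields commute with $\Lc$ and have length at most $Ce^{z-z_0}$.

For $1\le j<j'\le2$ there is a cutoff $\Xi$, equal to one on $\Cc_j$ and zero outside $\Cc_{j'}$, with $|\nabla\Xi|\le Ce^{-(z-z_0)}$. A solution $v\in L^2(\Cc_{j'})$ satisfies $\Ree\langle(q-\Lc)(\Xi v),\Xi v\rangle=D\|v\nabla\Xi\|_2^2$, as one sees after truncating at large $z$. By \eqref{eq:coercive},
\[
\|v\|_{H^1(\Cc_j)}\le C\|e^{-(z-z_0)}v\|_{L^2(\Cc_{j'})}.
\]
Apply this first to $w$, and then to the difference quotients of $w$ along the flow of $X$. For the latter, the right side is bounded by the $L^2$ norm of $\nabla w$ on a slightly larger cone. Hence $Xw$ is bounded in $L^2$ on smaller cones. By induction, every $X_1\cdots X_nw$ is bounded in $L^2(\Cc_1)$.

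Let $v(z)=(X_1\cdots X_nw)(z,y_0)$. Sobolev's inequality in $e^{z_0}y$ gives $\int_{z_0-1}^\infty|v|^2e^{\beta(z-z_0)}\dd z\le C_n$. Moreover,
\begin{equation}\label{eq:ode}
Dv''+D\beta v'+(a-q)v=O\bigl(e^{-2(z-z_0)}(|v'|+\textstyle\sum|\hat v|)\bigr),
\end{equation}
where $\hat v$ runs over the functions of the same kind with $n+2$ fields. Estimates for this equation on unit intervals give, for every $n$,
\begin{equation}\label{eq:rate}
|v|+|v'|\le C_ne^{-\nu(z-z_0)}\quad\text{for }z\ge z_0,
\end{equation}
with $\nu=\beta/2$.

Suppose that \eqref{eq:rate} holds for all $n$ with some $\nu\ge\beta/2$. Solve \eqref{eq:ode} by variation of constants with $E_{\zeta(q)}$ and $E_{\beta-\zeta(q)}$. Their Wronskian is a nonzero multiple of $e^{-\beta z}$. The second solution does not contribute a homogeneous term, because $\beta-\Ree\zeta(q)<\beta/2$. After shrinking $\mathbb D$, we obtain \eqref{eq:rate} with any given rate $\nu'\le\nu+2$ such that $\nu'<\lambda$. If $\nu+2>\lambda$, we obtain it with the rate $\Ree\zeta(q)$. Finitely many steps prove (i).

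(ii) Put $\vartheta=e^{2z_0}|y-y_0|^2$ and $\underline w=(1-2\vartheta)e^{\lambda z_0}E_\lambda(z)+e^{(\lambda+1)z_0}E_{\lambda+1}(z)$. On $\{\vartheta\le1,\ z\ge z_0\}$,
\[
(\Lc-p)\underline w=(k(\lambda+1)-p)e^{(\lambda+1)z_0}E_{\lambda+1}(z)+O(e^{-(\lambda+2)(z-z_0)}).
\]
For a fixed large $z_1$, the function $\underline w$ is therefore a subsolution in $\{\vartheta<1,\ z>z_0+z_1\}$ and is negative on the side $\vartheta=1$. On the base $z=z_0+z_1$, Harnack's inequality gives $\varepsilon w(x_0)\underline w\le w$ for a fixed $\varepsilon>0$. Since $2\lambda>\beta$, the subsolution $(\varepsilon w(x_0)\underline w-w)_+$ is square integrable, so it vanishes by \eqref{eq:coercive}. This proves (ii) for large $z-z_0$. Harnack's inequality covers bounded $z-z_0$.
\end{proof}

\begin{proposition}\label{prop:green}
For $q\in\mathbb D$ and $\dist(x,x')\ge1$,
\[
G_q(x,x')=\exp\bigl(-\zeta(q)\dist(x,x')+O(1)\bigr),
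\]
where the uniformly bounded term is holomorphic in $q$.
\end{proposition}

\begin{proof}
Write $x=(z,y)$, $x'=(z',y')$ and $z_*=\min\{z,z',-\log|y-y'|\}$. In the two coordinate systems, $\cosh\dist(x,x')-\cosh(z-z')$ equals $\frac12e^{z+z'}|y-y'|^2$ and $\sinh z\sinh z'(1-\cos|y-y'|)$, respectively. Hence $\dist(x,x')=z+z'-2z_*+O(1)$.

Fix a large $K$. If $z\ge z_*+K$, put $x_1=(z_*+K,y)$ and $\Omega=\Cc_2(x_1)$. Otherwise put $x_1=x$ and $\Omega=B(x,\frac14)$. Define $x_1'$ and $\Omega'$ from $x'$ in the same way. Then
\[
\dist(x_1,x_1')\le C,\qquad \dist(x,x_1)+\dist(x',x_1')=\dist(x,x')+O(1).
\]
The sets $\Omega$ and $\Omega'$ are disjoint. This is clear for two balls. If $\Omega$ is a cone and $z'\le z_*+K-3$, then $\Omega'$ lies in $\{z<z_*+K-2\}$. If $\Omega$ is a cone and $z'>z_*+K-3$, then $|y-y'|=e^{-z_*}$, and the two sets have disjoint projections in $y$.

For $g\in L^2(\Omega')$, the function $w=(q-\Lc)^{-1}g$ satisfies $\|w\|_2\le C\|g\|_2$ and solves $\Lc w=qw$ in $\Omega$. Lemma~\ref{lem:cone}(i), or the interior estimate for a ball, bounds $w(x)$. By duality,
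\[
\|G_q(x,\cdot)\|_{L^2(\Omega')}\le Ce^{-\dist(x,x_1)\Ree\zeta(q)}.
\]
Applying the same estimate to $G_q(x,\cdot)$ in $\Omega'$ shows that $e^{\zeta(q)\dist(x,x')}G_q(x,x')$ is bounded on $\mathbb D$. At $q=p$ this function is bounded below, by two applications of Lemma~\ref{lem:cone}(ii) and $G_p(x_1,x_1')\ge C^{-1}$. It therefore has a bounded holomorphic logarithm on a smaller disc.
\end{proof}

We use the following case of Ancona's theorem \cite{Ancona}. For a Schr\"odinger operator on $\Hh^d$ with bounded potential and real $q$ above its spectrum, the limit
\[
P_q(x,\omega)=\lim_{x'\to\omega}G_q(x,x')/G_q(o,x')
\]
exists and is continuous on $\Hh^d\times\partial\Hh^d$. Each $P_q(\cdot,\omega)$ is \emph{minimal}: a nonnegative solution bounded by a multiple of it is itself a multiple of it. By Proposition~\ref{prop:green} and Vitali's theorem, $P_q$ extends holomorphically to $q\in\mathbb D$, its $q$-derivatives are continuous in $\omega$, and
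\begin{equation}\label{eq:martin}
P_q(x,\omega)=\exp\bigl(-\zeta(q)b_\omega(x)+O(1)\bigr).
\end{equation}
We write $P=P_p$ and $H=G_p(\cdot,o)$. For $f_b$, minimality gives $P(\cdot,\xi)=E_\lambda(b)$.

\begin{lemma}\label{lem:theta}
For $f_o$, the limit $\Theta=\lim_{r\to\infty}E_\lambda(r)/H$ exists and is positive. For $f_b$ and $\omega\ne\eta$, the limit $\Theta_\eta(\omega)=\lim_{x\to\omega}P(x,\eta)/H(x)$ exists, and it is positive and continuous in $\omega$.
\end{lemma}

\begin{proof}
Both quotients are bounded above and below near the points in question. For $f_o$, the radial function $H$ solves $DH''+D\beta H'+(a-p)H=O(e^{-(\lambda+2)r})$, and variation of constants gives the limit.

For $f_b$, let $\Xi$ be smooth on the closed Poincar\'e ball, equal to one near $\omega$ and zero near $\eta$. Then $\Xi P(\cdot,\eta)$ and $g=(p-\Lc)(\Xi P(\cdot,\eta))$ are $O(e^{-\lambda r})$, and so belong to $L^2$. Thus, for $x$ near $\omega$,
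\[
\frac{P(x,\eta)}{H(x)}=\int\frac{G_p(x,x')}{G_p(x,o)}\,g(x')\dd V(x').
\]
The support of $g$ stays away from $\omega$, so the integrand is $O(e^{-2\lambda r(x')})$. Dominated convergence gives the limit. Existence of the limit at every $\omega\neq\eta$ implies its continuity.
\end{proof}

\subsection{Correctors}

Let $H_q$ be positive solutions of $\Lc H_q=qH_q$ on an open set, depending smoothly on $q$. With derivatives taken at $q=p$, define
\begin{equation}\label{eq:T}
T=-\partial_q\log H_q,\qquad \chi=\partial_q^2\log H_q-\sigma^2T,\qquad Q=D\Delta+2D\nabla\log H_p\cdot\nabla .
\end{equation}
Then $(\Lc-p)(H_pv)=H_pQv$. Differentiating $D\Delta\log H_q+D|\nabla\log H_q|^2+\tilde a=q$ twice in $q$ gives
\begin{equation}\label{eq:QT}
QT=-1,\qquad Q\chi=\sigma^2-2D|\nabla T|^2 .
\end{equation}
For $H_q=G_q(\cdot,o)$ on $\{r\ge2\}$, Proposition~\ref{prop:green}, \eqref{eq:sigma}, interior estimates and Cauchy's inequalities give
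\begin{equation}\label{eq:Tbounds}
T=r/c+O(1),\qquad |\chi|+|\nabla T|+|\nabla\chi|+|\nabla\log H_p|\le C .
\end{equation}
For $H_q=P_q(\cdot,\omega)$, the same bounds hold on $\Hh^d$ with $b_\omega$ in place of $r$, uniformly in $\omega$.

\begin{lemma}\label{lem:transfer}
Suppose that $\nabla T$ and $\nabla\chi$ are bounded, and fix a sign. For smooth $\Gamma(y,t)$, the function $\widetilde\Gamma(x,t)=(\Gamma+\frac12\chi(x)\Gamma_{yy})(\pm T(x)-t,t)$ satisfies
\[
(\partial_t\mp Q)\widetilde\Gamma=\Gamma_t\mp\tfrac12\sigma^2\Gamma_{yy}+O\bigl((1+|\chi|)(|\Gamma_{yyy}|+|\Gamma_{yyyy}|+|\Gamma_{yyt}|)\bigr).
\]
\end{lemma}

\begin{proof}
Since $QT=-1$, we have $(\partial_t\mp Q)[\Gamma(\pm T-t,t)]=\Gamma_t\mp D|\nabla T|^2\Gamma_{yy}$. The term $\frac12\chi\Gamma_{yy}$ contributes $\mp\frac12(Q\chi)\Gamma_{yy}$ and the stated remainder. Now use \eqref{eq:QT}.
\end{proof}

\section{The tail of the solution}\label{sec:tail}

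The position relative to the front is measured by
\[
\rho(x,t)=\frac{r(x)-m(t)}c=\frac{r(x)}c-t+\kappa\log t .
\]
By Proposition~\ref{prop:green}, $t^{-3/2}e^{pt}H\asymp e^{-p\rho}$ for $r\ge1$.

\subsection{Barriers}

\begin{lemma}\label{lem:barriers}
For $t\ge1$,
\begin{equation}\label{eq:upper}
u\le C(1+\rho_+)\bigl(1+\rho_+/\sqrt t\bigr)^{-7}e^{-p\rho_+}.
\end{equation}
There is $\varepsilon>0$ such that, for large $t$, $u\ge\varepsilon\rho\,t^{-3/2}e^{pt}H$ wherever $\rho=t^{1/4}$.
\end{lemma}

\begin{proof}
Let $\mathcal N=-\frac12\sigma^2\partial_\vartheta^2-\frac12\vartheta\partial_\vartheta-\frac54$, and put
\[
\Gamma_0=\vartheta e^{-\vartheta^2/(2\sigma^2)},\qquad \Gamma_2=\vartheta(1+\vartheta)^{-7},\qquad \Gamma_1=\Gamma_2-M\Gamma_0 .
\]
We have $\mathcal N\Gamma_0=-\Gamma_0/4$ and $\mathcal N\Gamma_2(0)=7\sigma^2$, while $\mathcal N\Gamma_2\sim\frac74\vartheta^{-6}$ at infinity. For large $M$ and then small $\vartheta_0>0$, it follows that $\mathcal N\Gamma_1\ge C^{-1}(1+\vartheta)^{-6}$ on $[-\vartheta_0,\infty)$. Define
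\[
\Gamma^\pm(y,t)=t^{-1}\Gamma_0(\vartheta)\pm t^{-5/4}\Gamma_1(\vartheta),\qquad \vartheta=\frac{y\pm\kappa\log t}{\sqrt t}.
\]
Form $\widetilde\Gamma^\pm$ at $y=T-t$, using the family $G_q(\cdot,o)$. Without the logarithmic shift, $\partial_t-\frac12\sigma^2\partial_y^2$ would map $\Gamma^\pm$ to $\pm t^{-9/4}\mathcal N\Gamma_1$. The shift and the remainder in Lemma~\ref{lem:transfer} contribute $O(t^{-5/2}(1+\vartheta)^{-6})$. Hence, for a large $t_0$, $t\ge t_0$ and $\vartheta\sqrt t\ge-1$,
\begin{equation}\label{eq:resid}
\pm(\partial_t-Q)\widetilde\Gamma^\pm\ge C^{-1}t^{-9/4}(1+\vartheta)^{-6},\qquad |\widetilde\Gamma^\pm-\Gamma^\pm|\le Ct^{-2}(1+\vartheta)^{-7}.
\end{equation}
This region lies in $\{r\ge r_0+2\}$.

For the upper sign, $\vartheta\sqrt t=\rho+O(1)$. On $\{\vartheta\sqrt t\ge1\}$ we have $\Gamma^+\ge t^{-5/4}\Gamma_2$, so $\widetilde\Gamma^+\asymp\Gamma^+>0$. Thus $\bar u=C_1e^{pt}H\widetilde\Gamma^+$ is a positive supersolution of $v_t=\Lc v$ there. On the lateral boundary $\Gamma^+\asymp t^{-3/2}$, so $\bar u\ge1$ for large $C_1$. Enlarge $t_0$ so that $u_0$ vanishes on the initial slice of the region. Comparison gives $u(x,t-t_0)\le\bar u(x,t)$. Since $\Gamma^+\le Ct^{-1}\Gamma_2$ and $u\le1$, this proves \eqref{eq:upper}.

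For the lower sign, $\vartheta\sqrt t=\rho-2\kappa\log t+O(1)$. On $\{\vartheta\sqrt t\ge-1\}$, \eqref{eq:upper} gives $u\le Ct^{-3}\log t$. By \eqref{eq:R}, $V=e^{-pt}u/H$ is a supersolution of $\partial_t-Q+Ct^{-3}\log t$. By \eqref{eq:resid}, $\widetilde\Gamma^-$ is a subsolution for large $t_0$. It is negative on the lateral boundary, where $\Gamma^-\sim-t^{-3/2}$. On each bounded time interval it is also negative for large $\vartheta$. Since $u(\cdot,t_0)>0$, comparison gives $V\ge2\varepsilon\widetilde\Gamma^-$ for some $\varepsilon>0$. Finally, $\widetilde\Gamma^-\sim\rho t^{-3/2}$ where $\rho=t^{1/4}$.
\end{proof}

\subsection{The first moment}

We state the next proposition in a form that also applies in Section~\ref{sec:axis}. Let $u_t=\Lc u-R$ with a bounded potential, $|R|\le Cu$ and compactly supported datum. Let $P_q$ be positive solutions of $\Lc P_q=qP_q$ on $\Hh^d$. Define $T,\chi,Q$ from $P_q$ by \eqref{eq:T}, and assume that $\nabla\log P_p$, $\nabla T$ and $\nabla\chi$ are bounded. Put
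\[
\rho^*=-T-t+\kappa\log t,\qquad \mathrm dM_t=e^{-pt}uP_p\dd V,\qquad \mathrm dN_t=e^{-pt}RP_p\dd V .
\]
At positive times $u$ and its derivatives decay faster than every exponential in $r$. For test functions $v$ of at most exponential growth, integration by parts therefore gives
\begin{equation}\label{eq:dual}
\frac{\mathrm d}{\mathrm dt}\int v\dd M_t=\int(\partial_t+Q)v\dd M_t-\int v\dd N_t .
\end{equation}
Let $g_\Sigma$ be the centred Gaussian density with variance $\Sigma$.

\begin{proposition}\label{prop:moment}
Suppose that, for some $\delta>0$, all $n\in\mathbb Z$ and all large $t$,
\begin{equation}\label{eq:hyp}
\begin{aligned}
\int_{\{n\le\rho^*<n+1\}}(1+|\chi|)\dd M_t&\le Ct^{-3/2}e^{-\delta n_-}(1+n_+)(1+t^{-3/5}n_+)^{-7},\\
\int_{\{n\le\rho^*<n+1\}}(1+|\chi|)\dd|N_t|&\le Ct^{-3/2}e^{-\delta|n|}.
\end{aligned}
\end{equation}
Then the limit
\begin{equation}\label{eq:A}
A=\lim_{t\to\infty}\int(-T-t)\dd M_t=\lim_{t\to\infty}\int u\,\partial_q(e^{-qt}P_q)\big|_{q=p}\dd V
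\end{equation}
exists. With $\alpha=\sqrt{2/\pi}\,\sigma^{-3}A$, we have, for $1\le w\le\sqrt Y$ and $Y\le t^{1/3}$,
\begin{equation}\label{eq:avg}
\Bigl|\frac{t^{3/2}}Y\int g_{w^2}(\rho^*-Y)\dd M_t-\alpha\Bigr|\le\frac Cw+o(1)\quad\text{as }t\to\infty .
\end{equation}
Both limits are uniform in the parameters and over families that satisfy the assumptions with common constants.
\end{proposition}

\begin{proof}
Since $(\partial_t+Q)(-T-t)=0$, \eqref{eq:dual} and \eqref{eq:hyp} show that the integral in \eqref{eq:A} has derivative $O(t^{-3/2}\log t)$. This gives $A$. Also,
\begin{equation}\label{eq:moments}
\int(1+|\chi|)|\rho^*|^j\dd M_t\le Ct^{(6j-3)/10}\quad\text{for }0\le j\le3 .
\end{equation}

We prove \eqref{eq:avg} at a large time $t_0$. Put $t_1=\sqrt{t_0}$, $\Sigma=w^2+\sigma^2(t_0-t)$, $\bar y=y+\kappa\log t_0$, and
\[
\Gamma(y,t)=g_\Sigma(\bar y-Y)-g_\Sigma(\bar y+Y)=-\int_{-Y}^Yg_\Sigma'(\bar y+y')\dd y' .
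\]
Then $\Gamma_t+\frac12\sigma^2\Gamma_{yy}=0$, and $\Gamma$ is odd in $\bar y$. Form $\widetilde\Gamma$ at $y=-T-t$, where $\bar y=\rho^*+\kappa\log(t_0/t)$. By \eqref{eq:dual} and Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:test}
\Bigl|\int\widetilde\Gamma\dd M_{t_0}-\int\widetilde\Gamma\dd M_{t_1}\Bigr|\le\int_{t_1}^{t_0}\Bigl(C\int(1+|\chi|)\mathcal E\dd M_t+\int|\widetilde\Gamma|\dd|N_t|\Bigr)\dd t,
\end{equation}
where $\mathcal E=|\Gamma_{yyy}|+|\Gamma_{yyyy}|$. The two formulas for $\Gamma$ give
\begin{equation}\label{eq:Gbounds}
|\partial_y^j\Gamma|\le CY\Sigma^{-1-j/2},\qquad |\widetilde\Gamma|\le C(1+|\chi|)\min\{\Sigma^{-1/2},(1+|\bar y|)Y\Sigma^{-3/2}\}.
\end{equation}
For $\Sigma\le Y^2$ they give $\mathcal E\le C\Sigma^{-2}\sum_\pm e^{-(\bar y\pm Y)^2/(4\Sigma)}$. For $\Sigma\ge Y^2$ they give $\mathcal E\le CY\Sigma^{-5/2}e^{-\bar y^2/(8\Sigma)}$. In both cases, the integral of the majorant against $(1+|\bar y|)\dd\bar y$ is at most $CY\Sigma^{-3/2}$.

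On $[t_0/2,t_0]$ we have $\bar y=\rho^*+O(1)$. By \eqref{eq:hyp}, this interval contributes to \eqref{eq:test} at most
\[
Ct_0^{-3/2}\int_{w^2}^\infty\bigl(Y\Sigma^{-3/2}+\min\{\Sigma^{-1/2},Y\Sigma^{-3/2}\}\bigr)\dd\Sigma\le Ct_0^{-3/2}\Bigl(\frac Yw+\sqrt Y\Bigr)\le\frac{CYt_0^{-3/2}}w .
\]
On $[t_1,t_0/2]$ we have $\Sigma\asymp t_0$. By \eqref{eq:moments} and \eqref{eq:Gbounds}, this interval contributes at most $CYt_0^{-3/2}(t_0^{-3/10}+t_0^{-1/4}\log t_0)$.

At $t=t_1$ we have $\Sigma\sim\sigma^2t_0$, and Taylor's formula gives
\[
\widetilde\Gamma=\sqrt{2/\pi}\;Y\Sigma^{-3/2}\Bigl[\bar y+O\bigl(|\bar y|(Y^2+\bar y^2)/t_0\bigr)+O\bigl(|\chi|/\sqrt{t_0}\bigr)\Bigr].
\]
By \eqref{eq:moments} and $Y\le t_0^{1/3}$, the two errors have integral $o(1)$ against $M_{t_1}$, and $\int\bar y\dd M_{t_1}=A+o(1)$. Thus $\int\widetilde\Gamma\dd M_{t_1}=Yt_0^{-3/2}(\alpha+o(1))$.

At $t=t_0$, the terms $g_{w^2}(\rho^*+Y)$ and $\frac12\chi\Gamma_{yy}$ have integrals at most $Cwt_0^{-3/2}$ and $CYw^{-2}t_0^{-3/2}$. Both are $O(Yt_0^{-3/2}/w)$, and \eqref{eq:avg} follows.
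\end{proof}

\subsection{The amplitude in each direction}

\begin{lemma}\label{lem:liouville}
A bounded entire solution of $V_t=D\Delta V+X(x)\cdot\nabla V$, with $X$ bounded, does not depend on $t$.
\end{lemma}

\begin{proof}
Fix $t'>0$, put $v(x,t)=V(x,t)-V(x,t-t')$, and suppose that $\bar v=\sup v>0$. Then $\bar v-v$ is a nonnegative solution with infimum zero. For each $n$, Harnack's inequality gives a point $(x,t)$ with $v(x,t-jt')\ge\bar v/2$ for $0\le j<n$. Summing over $j$ contradicts the boundedness of $V$ when $n$ is large. Hence $v\le0$. The same argument applies to $-V$.
\end{proof}

\begin{proposition}\label{prop:tail}
There is a continuous function $\alpha:\partial\Hh^d\to(0,\infty)$ such that
\begin{equation}\label{eq:tail}
u(x,t)=\bigl(\alpha(\omega(x))+o(1)\bigr)\rho\,t^{-3/2}e^{pt}H(x),
\end{equation}
uniformly as $t\to\infty$ and $\rho\to\infty$ with $\rho\le t^{3/10}$. The value $\alpha(\omega)$ is that of Proposition~\ref{prop:moment} for the family $P_q(\cdot,\omega)$.
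\end{proposition}

\begin{proof}
Fix $\omega$, write $P=P(\cdot,\omega)$, and define $T,\rho^*$ from $P_q(\cdot,\omega)$. In the upper half-space with $\omega=\infty$ and $o=(0,1)$, write $x=(e^zv,e^z)$, so that now $z=-b_\omega(x)$. Then
\[
\mathrm dV=\mathrm dz\dd v,\qquad 2\cosh r=e^{-z}+e^z(1+|v|^2).
\]
By \eqref{eq:martin} and \eqref{eq:Tbounds},
\[
\rho^*=\frac zc-t+\kappa\log t+O(1),\qquad e^{-pt}P\asymp t^{-3/2}e^{p\rho^*},\qquad \rho\ge\rho^*+\frac1c\log(1+|v|^2)-C .
\]
Fix $\theta\in(0,1)$ with $2\theta\lambda>\beta$, so that $\Pi(v)=(1+|v|^2)^{-\theta\lambda}$ is integrable. Use \eqref{eq:upper} where $\rho^*\ge0$, and its consequence $u\le Ce^{-\theta p\rho}$ where $\rho^*\le0$. Since $\rho^*\le C$ on $B(o,r_0+1)$, \eqref{eq:R} gives, with $\delta=(1-\theta)p$,
\begin{equation}\label{eq:dens}
\begin{aligned}
e^{-pt}uP&\le Ct^{-3/2}\,\Pi(v)\,e^{-\delta\rho^*_-}(1+\rho^*_+)(1+\rho^*_+/\sqrt t)^{-7},\\
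e^{-pt}|R|P&\le Ct^{-3/2}\,\Pi(v)\,e^{-\delta|\rho^*|}.
\end{aligned}
\end{equation}
Thus \eqref{eq:hyp} holds uniformly in $\omega$. The function $\alpha$ is continuous, as a uniform limit of continuous functions. Using also $r\ge-z$, we obtain
\begin{equation}\label{eq:HP}
HP\le C\,\Pi(v)\,e^{-2(1-\theta)\lambda z_-}\quad\text{for }r\ge1 .
\end{equation}

Take a sequence $(x_n,t_n)$ as in the statement, with $\omega_n=\omega(x_n)\to\omega_\infty$. Use the preceding notation with $\omega=\omega_n$, and put $Y_n=\rho^*(x_n,t_n)=\rho(x_n,t_n)+O(1)$. Choose isometries with $I_no=x_n$, and set
\[
V_n(x,t)=\frac{t_n^{3/2}}{Y_n}\,\frac{u(I_nx,t_n+t)}{e^{p(t_n+t)}H(I_nx)} .
\]
By \eqref{eq:upper}, $\limsup V_n\le C$ on each compact set, with $C$ independent of the set. Also $R/u\to0$ there. Along a subsequence, $I_n^{-1}o\to\eta\in\partial\Hh^d$, and
\[
\tilde a\circ I_n\to a(b_*+z_*),\qquad \frac{H\circ I_n}{H(x_n)}\to H_\infty\asymp e^{-\lambda b_\eta},\qquad V_n\to V,
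\]
where $b_*$ is a Busemann function and $z_*\in[0,L]$. The limit $V$ is a bounded entire solution of $V_t=D\Delta V+2D\nabla\log H_\infty\cdot\nabla V$. By Lemma~\ref{lem:liouville}, it is stationary. The operator $D\Delta+a(b_*+z_*)$ is conjugate to $D\Delta+a(b)$ by an isometry. By \eqref{eq:martin} and minimality, $H_\infty$ and $VH_\infty$ are both multiples of its Martin kernel at $\eta$. Hence $V$ is constant.

It remains to identify this constant. Fix $w\ge1$, put $S_n=-T(x_n)\to\infty$, and let $\Psi(y)=\int_{y-S_n}^\infty g_{w^2}$. By \eqref{eq:QT},
\[
(p-\Lc)\bigl(P\,\Psi(-T)\bigr)=P\,\bigl(g_{w^2}+D|\nabla T|^2g_{w^2}'\bigr)(-T-S_n).
\]
Apply Green's formula with $H$ on large balls about $o$. By \eqref{eq:HP} and the Gaussian decay of $\Psi$, the boundary terms tend to zero along a sequence of radii. Since $P(o)=1$, $T(o)=0$ and $-T-S_n=\rho^*(\cdot,t_n)-Y_n$, we obtain
\begin{equation}\label{eq:flux}
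\int g_{w^2}(\rho^*-Y_n)HP\dd V=\Psi(0)+O(1/w)=1+o(1)+O(1/w).
\end{equation}
The integral in \eqref{eq:avg}, with its prefactor, is the integral in \eqref{eq:flux} with the extra factor $V_n(I_n^{-1}x,0)$. By \eqref{eq:dens} and \eqref{eq:HP}, both integrals are uniformly small outside large balls centred at $x_n$. Letting $n\to\infty$ gives $V=\alpha(\omega_\infty)+O(1/w)$. Since $w$ is arbitrary, $V=\alpha(\omega_\infty)$, which proves \eqref{eq:tail}. The lower bound in Lemma~\ref{lem:barriers} then gives $\alpha\ge\varepsilon$.
\end{proof}

\section{Fronts and convergence}\label{sec:fronts}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
For a reaction $F(b_*(x)+z_*,u)$ with $b_*$ a Busemann function, there is at most one front with a given tail $Z$. It is strictly increasing in time.
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be two such fronts, and put $U^\tau(x,t)=U_1(x,t+\tau)$ for $\tau\ge0$. At a fixed point $x$, the tail $Z$ decreases exponentially backwards in time. Harnack's inequality for $U_i$ and $1-U_i$ therefore shows that, for each $Z_0>0$, $U_i$ is bounded away from zero on $\{Z\ge Z_0\}$ and away from one on $\{Z\le Z_0\}$.

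Choose $\delta>0$ with $F_u\le-\delta$ on $\R\times[1-\delta,1]$, and $Z_1$ with $U_1,U_2\ge1-\delta$ on $\{Z\ge Z_1\}$. If $U^\tau\ge U_2$ on $\{Z\le Z_1\}$, then $(U_2-U^\tau)_+$ is a bounded entire subsolution of $v_t=D\Delta v-\delta v$, so it vanishes. It thus suffices to compare on $\{Z\le Z_1\}$.

We first show that $U^\tau\ge U_2$ for large $\tau$. Choose $Z_2\le1/e$ so that the quotients in \eqref{eq:front} lie in $[\frac12,2]$ for $Z\le Z_2$. Where $e^{p\tau}Z\le Z_2$, we have $U^\tau/U_2\ge e^{p\tau}/(4(1+p\tau))\ge1$. Elsewhere $U^\tau$ has a positive lower bound independent of $\tau$. This bound exceeds $U_2$ on $\{Z\le Z_3\}$ for a small fixed $Z_3$. On $\{Z_3\le Z\le Z_1\}$, $U^\tau\to1$ uniformly as $\tau\to\infty$, while $U_2$ stays away from one.

Let $\tau_*\ge0$ be the least number such that $U^\tau\ge U_2$ for all $\tau\ge\tau_*$, and suppose that $\tau_*>0$. By \eqref{eq:front}, there is $Z_4>0$ such that $U^\tau\ge e^{p\tau_*/4}U_2$ on $\{Z\le Z_4\}$ for all $\tau\in[\tau_*/2,\tau_*]$. Harnack's inequality for the nonnegative function $U^{\tau_*}-U_2$ then gives it a positive lower bound on $\{Z_4\le Z\le Z_1\}$. Since $\partial_tU_1$ is bounded, $U^\tau\ge U_2$ for $\tau$ slightly below $\tau_*$, a contradiction.

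Thus $U^\tau\ge U_2$ for all $\tau\ge0$. Exchanging the fronts gives $U_1=U_2$ and $\partial_tU_1\ge0$. The strong maximum principle makes the last inequality strict.
\end{proof}

\subsection{Limits of the solution}

For $r\ge1$, define $Z_u(x,t)=p^{-1}\alpha(\omega(x))\,t^{-3/2}e^{pt}H(x)$. Then $\log(1/Z_u)=p\rho+O(1)$.

\begin{lemma}\label{lem:limit}
We have $u\to1$ uniformly as $t\to\infty$ and $\rho\to-\infty$. Suppose that $t_n\to\infty$, that $\rho(x_n,t_n)$ is bounded, and that $I_n$ are isometries with $I_no=x_n$. Along a subsequence, locally uniformly,
\[
f(I_nx,v)\to F(b_*(x)+z_*,v),\qquad Z_u(I_nx,t_n+t)\to Z(x,t),\qquad u(I_nx,t_n+t)\to U(x,t),
\]
and $U$ is the front with tail $Z$ for the limiting reaction.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:tail}, there are $Y$ and $t_0$ such that $u$ has a positive lower bound on $\{\rho=Y,\ t\ge t_0\}$. Constants in $[0,1]$ are subsolutions and $u(\cdot,t_0)>0$. Hence $u$ has a positive lower bound on $\{\rho\le Y,\ t\ge t_0\}$. Any limit of $u$ centred at points with $t\to\infty$ and $\rho\to-\infty$ is therefore an entire solution with positive infimum. Comparison with $v'=\min_zF(z,v)$ shows that it equals one. This proves the first assertion.

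The subsequence exists by interior estimates. We may assume that $\omega(x_n)$ converges. Then $\omega(I_nx)$ has the same limit, locally uniformly in $x$, and $Z(x,t)=e^{pt}Z(x,0)$. Proposition~\ref{prop:tail} says that $u/(Z_u\log(1/Z_u))\to1$ uniformly in its range. This and the first assertion pass to the limit and give \eqref{eq:front}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fronts}]
The horizontal translations and the map $(z,y)\mapsto(z+L,e^{-L}y)$ generate a group of isometries that preserves $f_b$ and acts cocompactly. Choose $I_n$ in this group with $I_n^{-1}o\to\eta$. Then
\[
\frac{H(I_nx)}{H(I_no)}=\frac{G_p(x,I_n^{-1}o)}{G_p(o,I_n^{-1}o)}\to P(x,\eta).
\]
Apply Lemma~\ref{lem:limit} to any solution $u$, with $\rho(I_no,t_n)=0$. It gives a front whose tail is a multiple of $e^{pt}P(x,\eta)$. A time translation gives $W_\eta$. Lemma~\ref{lem:unique} gives uniqueness and monotonicity.

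By uniqueness, $W_\eta$ has every symmetry shared by the reaction and its tail. Since $P(\cdot,\xi)=E_\lambda(b)$, this proves (i). In (ii), minimality makes $P(I\,\cdot,\eta)$ a multiple of $P(\cdot,\eta)$. Iterating $I$ in \eqref{eq:martin} shows that the factor is $e^{-\lambda L}=e^{-pL/c}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{eq:upper} and the first assertion of Lemma~\ref{lem:limit}. With $\Theta$ and $\Theta_\eta$ from Lemma~\ref{lem:theta}, define
\begin{equation}\label{eq:phase}
\tau(\omega)=\frac1p\log\frac{\alpha(\omega)}{p\,\Theta},\qquad \tau_\eta(\omega)=\frac1p\log\frac{\alpha(\omega)}{p\,\Theta_\eta(\omega)} .
\end{equation}

For (iii), take $t_n\to\infty$ and $x_n$ with $\omega_n=\omega(x_n)\in K$. On this set of points, $P(\cdot,\eta)\asymp e^{-\lambda r}$. If $\rho(x_n,t_n)\to\infty$, both functions in (iii) tend to zero. If $\rho(x_n,t_n)\to-\infty$, both tend to one. So suppose that $\rho(x_n,t_n)$ is bounded, and take $I_n$, $Z$ and $U$ from Lemma~\ref{lem:limit}. The functions
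\[
W_\eta\bigl(I_nx,\,t+t_n-\kappa\log t_n+\tau_\eta(\omega_n)\bigr)
\]
are fronts with tails $e^{p\tau_\eta(\omega_n)}t_n^{-3/2}e^{p(t_n+t)}P(I_nx,\eta)$, and \eqref{eq:front} holds for them uniformly in $n$. By Lemma~\ref{lem:theta} and \eqref{eq:phase}, these tails converge to $Z$. Every limit of these functions is thus a front with tail $Z$, and equals $U$ by Lemma~\ref{lem:unique}. Evaluation at $(o,0)$ proves (iii).

For (ii), argue in the same way with $W\bigl(r(I_nx),\,t+t_n-\kappa\log t_n+\tau(\omega_n)\bigr)$. Here $r\circ I_n$, reduced by multiples of $L$, converges to $b_*+z_*$. By the periodicity of $W$, every limit is a time translate of $W(b_*+z_*,t)$, so it solves the limiting equation. Its tail is $Z$, because $E_\lambda(r)/H\to\Theta$. Lemma~\ref{lem:unique} again identifies it with $U$.
\end{proof}

\section{Convergence along a geodesic}\label{sec:axis}

We now make the assumptions of Theorem~\ref{thm:axis}. Let $\varrho$ be the signed distance from $\G$, so that $s=|\varrho|$ and the metric is $\mathrm d\varrho^2+\cosh^2\varrho\dd\ell^2$. In this section $\Lc=D\Delta+a(s)$ and $R=a(s)u-F(s,u)\in[0,Cu^2]$. We write $\lambda=\lambda_\parallel$, and define $p,c,\kappa,m,\zeta(q),\sigma$ as in \eqref{eq:par} and \eqref{eq:sigma} with $\Lambda$ in place of $k$. Put $\rho=(\ell-m(t))/c$ and $h(s)=\phi_{1/2}(s)/\sqrt{\cosh s}$. We use three facts from \cite{Hu}.
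\begin{enumerate}[label=(\alph*)]
\item \cite[Lemmas~4.12 and~5.1]{Hu}. The function $\Lambda$ is analytic and $\Lambda''>0$. The positive $L^2$-normalised eigenfunction $\psi_\zeta$ of \eqref{eq:J} is analytic in $\zeta$ with values in $H^2$. With $h_\zeta=\psi_\zeta/\sqrt{\cosh s}$, the functions $e^{\pm\zeta\ell}h_\zeta(s)$ solve $\Lc v=\Lambda(\zeta)v$. For $\psi=\psi_\lambda$, the quotient $\psi'/\psi$ is bounded, and $\psi(s')\le Ce^{-\delta(s'-s)}\psi(s)$ for $s'\ge s$ and some $\delta>0$.
\item \cite[Theorem~1.3 and the proof of Lemma~4.2]{Hu}. We have $\Lc h\le0$ for $s>0$, and $u,U_*\le Ch$. The solution with the $\ell$-independent datum $\min\{1,Ch\}$ converges uniformly to $U_*$. Hence $\limsup_{t\to\infty}\sup_x(u-U_*)\le0$.
\item \cite[Lemma~5.10 and Theorem~1.12(iv)]{Hu}. On $\G$, for large $t$, we have $u\le C(1+\rho)e^{-p\rho}$ where $\rho\ge0$. For each $\theta<U_*(0)$, we have $u\ge\theta$ on $\G$ where $\ell\ge0$ and $\rho\le-C_\theta$, once $t$ is large.
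\end{enumerate}

\subsection{The tail on the geodesic}

\begin{lemma}\label{lem:axisupper}
For large $t$, we have $u\le C(1+\rho_+)(1+t^{-3/5}\rho_+)^{-7}e^{-p\rho_+}h(s)$ on $\Hh^2$.
\end{lemma}

\begin{proof}
By (b), it suffices to consider $\rho\ge0$. Linear comparison and (a) give
\begin{equation}\label{eq:exp}
u\le Ce^{\Lambda(\zeta)t-\zeta\ell}h(s)\quad\text{for }\lambda\le\zeta\le\lambda+1 .
\end{equation}
Let $J(\rho)=(\rho+2/p)e^{-p\rho}$, so that $J'<0$ and $0\le J''\le p|J'|$. Then
\[
(\partial_t-\Lc)(Jh)\ge|J'|\,h\,\bigl(1-\kappa/t-Dpc^{-2}\sech^2s\bigr)\ge0
\]
for $\rho>0$, $s>S$ and $t>t_0$, with $S$ and $t_0$ large. We have $u\le CJh$ for $s\le S$ by (c) and Harnack's inequality, for $\rho=0$ by (b), and for $t=t_0$ by \eqref{eq:exp}. Comparison gives $u\le CJh$, which proves the lemma for $\rho\le t^{3/5}$. For larger $\rho$, take $\zeta=\lambda+t^{-1/2}$ in \eqref{eq:exp}. Since $\Lambda(\zeta)\le c\zeta+C/t$, this gives $u\le Ct^{3/2}e^{-c\rho/\sqrt t}e^{-p\rho}h$, which suffices.
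\end{proof}

\begin{proposition}\label{prop:axistail}
There is $B>0$ such that $u=(B+o(1))\rho e^{-p\rho}$ on $\G$, uniformly as $t\to\infty$ and $\rho\to\infty$ with $\rho\le t^{3/10}$.
\end{proposition}

\begin{proof}
Take $P_q=e^{\zeta(q)\ell}h_{\zeta(q)}(s)$ in \eqref{eq:T}. By \eqref{eq:sigma}, $T+\ell/c$ and $\chi$ depend only on $s$. On such functions $Qv=D\psi^{-2}(\psi^2v')'$, while $Q\ell$ is bounded. For $v=T+\ell/c$, the function $Qv$ is bounded by \eqref{eq:QT}, and $\psi^2v'\in L^1$ by the analyticity in (a). Therefore $|v'(s)|\le C\psi(s)^{-2}\int_s^\infty\psi^2\le C$. The same argument then applies to $v=\chi$. Thus $\nabla T$ and $\nabla\chi$ are bounded, and
\[
|\chi|+|\rho^*-\rho|\le C(1+s).
\]
Moreover, $e^{-pt}hP_p\dd V=t^{-3/2}e^{p\rho}\phi_{1/2}\psi\dd\varrho\dd\ell$, and $\psi$ decays exponentially. Integrating the bound of Lemma~\ref{lem:axisupper} in $\varrho$ therefore gives \eqref{eq:hyp}, with a smaller $\delta$. Let $A$ and $\alpha$ be given by Proposition~\ref{prop:moment}.

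We claim that $A>0$. By (c) and interior estimates, $u$ has a positive lower bound on a ball of fixed radius centred on $\G$ at $\rho=-C$. By \eqref{eq:quot}, so does $R$. Thus $N_t(\Hh^2)\ge C^{-1}t^{-3/2}$. Since $M_t(\Hh^2)\to0$, \eqref{eq:dual} with $v=1$ gives $M_t(\Hh^2)\ge C^{-1}t^{-1/2}$. By \eqref{eq:hyp}, for a small $\varepsilon>0$ at least half of this mass lies in $\{\rho^*\ge\varepsilon\sqrt t\}$, and $\int\rho^*_-\dd M_t\to0$. Hence $A=\lim\int\rho^*\dd M_t>0$.

Put $H=e^{-\lambda\ell}h_\lambda(s)$, and let $Q_H=D\Delta+2D\nabla\log H\cdot\nabla$. Take $(\ell_n,t_n)$ as in the statement, with $\rho=Y_n$. Along a subsequence, the translates of $t_n^{3/2}Y_n^{-1}e^{-pt}u/H$ by $(\ell_n,t_n)$ converge to an entire solution of $V_t=Q_HV$. Lemma~\ref{lem:axisupper} gives $0\le V\le Ch/h_\lambda$.

For $S$ large, $Q_H(h/h_\lambda)\le-\frac p2h/h_\lambda$ on $\{s>S\}$. If an entire solution $v$ satisfies $v\le Ch/h_\lambda$, and $v\le\bar v$ on $\{s\le S\}$ with $\bar v\ge0$, comparison gives
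\[
v\le\bar v+Ce^{-p(t-t')/2}h/h_\lambda\quad\text{for every }t'<t .
\]
Hence $v\le\bar v$ everywhere. It follows that $V$ is bounded. It also follows that, for $t'>0$ and $\ell'\in\R$, a positive supremum of $\pm(V(\varrho,\ell,t)-V(\varrho,\ell-\ell',t-t'))$ would be approached in $\{s\le S\}$. Translations in $\ell$ move points of this strip by bounded distances, so the proof of Lemma~\ref{lem:liouville} shows that this difference vanishes. Thus $V$ depends only on $\varrho$ and $(\psi^2V')'=0$. Boundedness makes $V$ constant.

Finally, $HP_p\dd V=\psi^2\dd\varrho\dd\ell$, so $\int g_{w^2}(\rho^*-Y_n)HP_p\dd V=2c$. Dominated convergence in \eqref{eq:avg}, followed by $w\to\infty$, gives $V=\alpha/(2c)$. Since $t^{-3/2}e^{pt}H=e^{-p\rho}h_\lambda(s)$, the proposition holds with $B=\alpha h_\lambda(0)/(2c)$.
\end{proof}

\subsection{The travelling wave}

Write $y=\ell-ct$. Let $\mathcal U$ be the class of entire solutions $0<U\le U_*$ such that, uniformly on $\G\times\R$,
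\[
U\to U_*(0)\quad\text{as }y\to-\infty,\qquad \frac{U}{ye^{-\lambda y}}\to B_U\in(0,\infty)\quad\text{as }y\to\infty .
\]

\begin{lemma}\label{lem:axisunique}
If $U_1,U_2\in\mathcal U$ and $B_{U_2}\le B_{U_1}$, then $U_2\le U_1$.
\end{lemma}

\begin{proof}
Let $\theta=\sup_{\G\times\R}U_2/U_1\ge1$. By Harnack's inequality, $U_1$ is bounded below on $\G$ for bounded $y$, so $\theta<\infty$. By \eqref{eq:quot}, $v=(U_2-\theta U_1)_+$ is a subsolution of $v_t=\Lc v$. It vanishes on $\G$. By (b), on each side of $\G$ the bounded function $w=v/h$ satisfies
\[
w_t\le D\phi_{1/2}^{-2}(\phi_{1/2}^2w_s)_s+D\sech^2s\,w_{\ell\ell}.
\]
Compare $w$ with the $\ell$-independent solution that vanishes at $s=0$ and equals $\sup w$ at time $t'$. As $t'\to-\infty$, that solution decreases to a bounded multiple of $\int_0^s\phi_{1/2}^{-2}$, hence to zero. Thus $U_2\le\theta U_1$ everywhere.

If $\theta>1$, the supremum is approached along a sequence with $y$ bounded. After translating in $\ell$ and $t$, we obtain positive solutions with $\bar U_2\le\theta\bar U_1$ and equality at one point. At that point \eqref{eq:quot} gives
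\[
0\ge(\partial_t-D\Delta)(\theta\bar U_1-\bar U_2)=\theta F(0,\bar U_1)-F(0,\theta\bar U_1)>0,
\]
a contradiction. Hence $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
Put $y_+=\lambda^{-1}\log(B/c)$. By (b), (c) and Proposition~\ref{prop:axistail}, every limit $U$ of $u(\varrho,\ell+m(t_n)+y_+,t_n+t)$ with $t_n\to\infty$ belongs to $\mathcal U$ and has $B_U=1$. By Lemma~\ref{lem:axisunique}, there is only one such $U$. It is therefore even in $\varrho$ and invariant under $(\ell,t)\mapsto(\ell+ct',t+t')$, so $U=\Phi(s,\ell-ct)$. Applying the lemma to translates of $U$ gives $\Phi_y\le0$, and the strong maximum principle gives $\Phi_y<0$.

Consider a limit of $u$ centred at points of $\G$ with $\ell\ge0$, $t\to\infty$ and $\rho\to-\infty$. By (b) and (c), it lies below $U_*$ and touches $U_*$ at the centre. By the strong maximum principle it equals $U_*$ up to that time. The same argument gives $\Phi(s,-\infty)=U_*(s)$. Together with Lemma~\ref{lem:axisunique}, this proves (i).

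We have now proved the convergence in (ii) for $\ell\ge0$ and bounded $s$, both when $\rho$ is bounded and when $\rho\to-\infty$. When $\rho\to\infty$ or $s\to\infty$, both functions tend to zero by Lemma~\ref{lem:axisupper}. This proves (ii) on $\{\ell\ge0\}$. Reflection in $\ell$ gives $y_-$ and the other half.
\end{proof}

\end{document}
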